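\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Isocapacitary estimates for all eigenvalues]{Isocapacitary estimates with universal constants for all eigenvalues on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz'ya's isocapacitary constant determines the first Dirichlet eigenvalue of a weighted graph up to a factor $4$. Its higher-order version, defined by $k$ disjoint sets, necessarily loses a factor that grows with $k$. We introduce two isocapacitary constants of order $k$: a min-max over sequences of $2^k$ sets, and a max-min over labelings of sets by $k-1$ bits. We prove that both are comparable to the $k$-th eigenvalue, with constants that depend neither on $k$ nor on the graph. The result holds for Dirichlet, Neumann and Steklov eigenvalues, for every symmetric Dirichlet form, and for the singular values of non-reversible Markov chains.
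\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification: }05C50, 31C20, 31C25, 35P15, 60J27

\section{Introduction}

Cheeger's inequality \cite{Cheeger} bounds the first non-trivial eigenvalue of a closed Riemannian manifold by an isoperimetric constant. In its discrete form, due to Dodziuk \cite{Dodziuk} and to Alon and Milman \cite{AM}, the upper and lower bounds differ by a square. This defect disappears when perimeter is replaced by capacity: by a theorem of Maz'ya \cite{M1964,M2009}, the first Dirichlet eigenvalue of a domain equals its isocapacitary constant up to a factor $4$. Hua, M\"unch and Wang \cite{HMW}, using a capacitary inequality of Schlichting and Slowik \cite{SS}, proved estimates of this kind for the first Dirichlet, Neumann and Steklov eigenvalues of weighted graphs. See \cite{HS} for the Steklov problem on manifolds and \cite{HW} for the $p$-Laplacian.

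Higher eigenvalues are usually compared with constants defined by $k$ disjoint sets. Building on \cite{LGT,HM,HHW}, it is shown in \cite{HMW} that
\begin{equation}\label{old}
 \frac{c}{k^6}\Gamma_k\le\lambda_k\le2\Gamma_k
\end{equation}
for Dirichlet and Steklov eigenvalues. Here $\Gamma_k$ is the infimum, over $k$ disjoint sets, of the largest of their isocapacitary constants. For the isoperimetric analogue, the dependence on $k$ is now understood. Lee, Oveis Gharan and Trevisan \cite{LGT} and Louis, Raghavendra, Tetali and Vempala \cite{LRTV} found $ck$ disjoint sets of conductance $O(\sqrt{\lambda_k\log k})$, and Li \cite{Li} recently obtained exactly $k$ such sets. The loss cannot be removed, since the hypercube has $\lambda_k=2$ and $\Gamma_k\ge\log k$ for a suitable $k$, see Example \ref{cube}. So no improvement of \eqref{old} can do for $\lambda_k$ what Maz'ya's theorem does for $\lambda_1$.

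In this paper, we show that the isocapacitary constants of subsets nevertheless determine every eigenvalue up to a universal factor. The formula comes from the two Courant--Fischer principles, with subspaces of dimension $k$ replaced by sequences of $2^k$ sets, and $k-1$ linear constraints replaced by $k-1$ bits.

We follow the notation of \cite{HMW}. Let $G=(V,E,w,m)$ be a locally finite simple graph with positive edge weights $w$ and vertex weights $m$. It need not be connected. Put
\[
 \LL f(x):=\frac1{m(x)}\sum_{y\sim x}w(x,y)(f(x)-f(y)),\quad
 \E(f):=\sum_{\{x,y\}\in E}w(x,y)|f(x)-f(y)|^2 .
\]
For a finite set $A\subseteq V$, let $\lambda_1^D(A)\le\dots\le\lambda^D_{|A|}(A)$ be the eigenvalues of $\LL$ on $A$ with zero values outside $A$. The vertex boundary $\delta A$ may be empty, so the Laplacian of a finite graph is included. The isocapacitary constant of $A$ is
\[
 \alpha_D(A):=\min_{\varnothing\ne B\subseteq A}\frac{\Capa_A(B)}{m(B)},\quad
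 \Capa_A(B):=\min\{\E(f):f|_B=1,\ f|_{V\setminus A}=0\},
\]
and $\alpha_D(\varnothing):=+\infty$.

\begin{definition}\label{def}
Let $\alpha$ be a function on the subsets of a set $X$, with values in $[0,+\infty]$ and with $\alpha(\varnothing)=+\infty$. For $k\ge1$, set
\begin{align*}
 \Theta_k(X,\alpha)&:=\inf_{A_1,\dots,A_{2^k}\subseteq X}\ \max_{i<j}\ \alpha(A_j\setminus A_i),\\
 \Xi_k(X,\alpha)&:=\sup_{\varphi}\ \inf_{\varphi(A)=\varphi(B)}\ \alpha(A\setminus B),
\end{align*}
where $\varphi$ runs over all maps from the subsets of $X$ to $\{0,1\}^{k-1}$.
\end{definition}

The pigeonhole principle gives $\Xi_k\le\Theta_k$. Our main result is the following.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that for every weighted graph $G$, every finite $\Omega\subseteq V$ and every $1\le k\le|\Omega|$,
\[
 c\,\Theta_k(\Omega,\alpha_D)\le\lambda_k^D(\Omega)\le C\,\Xi_k(\Omega,\alpha_D)\le C\,\Theta_k(\Omega,\alpha_D).
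\]
\end{theorem}

\begin{remark}\
\begin{itemize}
 \item[1.] We have $\Theta_1=\Xi_1=\alpha_D(\Omega)$. So the case $k=1$ is Maz'ya's inequality, up to the values of the constants.
 \item[2.] The $2^k$ unions of $k$ disjoint sets, listed in binary order, show that $\Theta_k\le\Gamma_k$. Thus $\Gamma_k$ is what one gets by admitting only these special sequences.
 \item[3.] The length of the sequences is essentially forced. On a finite graph with $r$ components, the longest sequence with $\alpha_D(A_j\setminus A_i)=0$ for all $i<j$ has length $2^r$. So the theorem fails for any length outside $(2^{k-1},2^k]$.
 \item[4.] Any one sequence gives an upper bound for $\lambda_k^D$, and any one labeling gives a lower bound. The theorem says that both methods are always sharp up to a universal factor.
 \item[5.] The constants are effective, but our proof makes $C/c$ enormous. Propositions \ref{upper} and \ref{lower} have moderate constants, at the price of a bounded factor in the index.
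\end{itemize}
\end{remark}

For the other two boundary problems, let $\Omega$ be finite and let $G_\Omega$ be the graph on $\overline\Omega=\Omega\cup\delta\Omega$ formed by the edges that meet $\Omega$. Assume that $G_\Omega$ is connected, and denote its energy by $\E_\Omega$. Let $\Capa_\Omega(B,B')$ be the minimum of $\E_\Omega(f)$ over all $f$ with $f|_B=1$ and $f|_{B'}=0$. For $X\in\{\Omega,\delta\Omega\}$ and $A\subseteq X$, set
\[
 \alpha_X(A):=\min_{\varnothing\ne B\subseteq A}\frac{\Capa_\Omega(B,X\setminus A)}{m(B)}.
\]
Let $\lambda_k^N(\Omega)$ and $\sigma_k(\Omega)$ be the $k$-th non-trivial Neumann and Steklov eigenvalues, see Section 6.

\begin{theorem}\label{steklov}
With the constants of Theorem \ref{main},
\begin{align*}
 c\,\Theta_{k+1}(\Omega,\alpha_\Omega)&\le\lambda_k^N(\Omega)\le C\,\Xi_{k+1}(\Omega,\alpha_\Omega), &&1\le k<|\Omega|,\\
 c\,\Theta_{k+1}(\delta\Omega,\alpha_{\delta\Omega})&\le\sigma_k(\Omega)\le C\,\Xi_{k+1}(\delta\Omega,\alpha_{\delta\Omega}), &&1\le k<|\delta\Omega|.
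\end{align*}
\end{theorem}

Theorem \ref{main} yields a comparison principle in which no inequality between the two energies or the two measures is assumed.

\begin{corollary}\label{comparison}
Let $G,G'$ be weighted graphs on the same vertex set, and let $\Omega$ be finite. If $\alpha_D^{G'}(A)\le\alpha_D^{G}(A)$ for all $A\subseteq\Omega$, then $\lambda_k^D(\Omega;G')\le C\lambda_k^D(\Omega;G)$ for all $k$, where $C$ is universal.
\end{corollary}

It also yields a higher-order Cheeger inequality with no dependence on $k$. Let $h(A):=\min_{\varnothing\neq S\subseteq A}\E(\one_S)/m(S)$ be the Cheeger constant of $A$.

\begin{corollary}\label{cheeger}
Suppose that $\sum_{y\sim x}w(x,y)\le m(x)$ for all $x\in\Omega$. Then, with universal constants,
\[
 c\,\Theta_k(\Omega,h)^2\le\lambda_k^D(\Omega)\le C\,\Theta_k(\Omega,h),\qquad 1\le k\le|\Omega|.
\]
\end{corollary}

Inequalities of this shape were known with $\Theta_k(\Omega,h)$ replaced by a topological min-max value of the $1$-Laplacian, see \cite{Zhang} and the references there.

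Next we leave the finite setting. Let $(X,m)$ be a $\sigma$-finite measure space and let $\E$ be a densely defined symmetric Dirichlet form on $L^2(X,m)$, with variational eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Define $\Capa_A(B)$ and $\alpha_D(A)$ as above, with infima in place of minima. Now $f$ lies in the domain of $\E$, the conditions on $f$ hold almost everywhere, and $0<m(B)<\infty$. All sets, including those in Definition \ref{def}, are measurable.

\begin{theorem}\label{forms}
There are universal constants $c,C>0$ such that for every such form and every $k\le\dim L^2(X,m)$,
\[
 c\,\Theta_k(X,\alpha_D)\le\lambda_k\le C\,\Xi_k(X,\alpha_D).
\]
\end{theorem}

This covers the Laplacian of an infinite graph and the Dirichlet-to-Neumann operator of an infinite subgraph \cite[Section 5]{HMW}. It also covers Maz'ya's original setting, the Laplacian on an arbitrary open subset of a Riemannian manifold, with constants independent of the dimension.

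Finally, reversibility can be dropped. Let $-\LL$ generate an irreducible Markov chain on a finite set $X$, with invariant measure $m$. Let $0=s_1<s_2\le\dots\le s_{|X|}$ be the singular values of $\LL$ on $l^2(X,m)$. For $\varnothing\ne B\subseteq A$, let $p(x)$ be the probability that the chain started at $x$ hits $B$ before leaving $A$. The capacity is $\Capa_A(B):=\langle\LL p,p\rangle$, see \cite{GL}, and $\alpha_D$ is defined from it as before.

\begin{theorem}\label{nonrev}
There are universal constants $c,C>0$ such that for every such chain and every $k\le|X|$,
\[
 c\,\Theta_k(X,\alpha_D)\le s_k\le C\,\Xi_k(X,\alpha_D).
\]
\end{theorem}

The number $s_2$ is the spectral gap of Chatterjee \cite{Ch}, who proved a Cheeger inequality for it with the usual square. Hermon \cite{He} has related characterizations of relaxation times by hitting times.

The proof of Theorem \ref{main} has two parts. The first proves the theorem up to a bounded factor in the index. Long sequences come from the nodal sets of Gaussian combinations of eigenfunctions, and labelings come from a volume bound for the dual of a cone of subsolutions. The second part removes the factor in the index. This factor is harmless if the eigenvalue counting function grows quickly. We show that slow growth is always caused by \emph{clusters}, which are sets with $\lambda_2^D\gg\lambda_1^D$. We then remove all clusters of a given scale at once, in such a way that each accounts for exactly one eigenvalue and exactly one bit.

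Several ingredients have precedents. The spectral embedding and Gaussian rounding are used in \cite{LGT,LRTV}. Kolla \cite{Kolla} and Arora, Barak and Steurer \cite{ABS} list all sparse cuts, up to an error of small volume, by a net in a low eigenspace. The ordered condition in $\Theta_k$ is modelled on skew set-pair systems \cite{Frankl}. Clusters are analogous to the pieces of an expander decomposition \cite{OT}. We locate them by local minimizers of a bistable energy, an idea that goes back to Matano's stable solutions on dumbbell domains \cite{Matano}. The passage from graphs to general spaces through finite partitions follows Miclo \cite{Miclo}.

Section 2 collects the tools. Section 3 contains the first part of the proof, and Section 4 studies clusters. Theorem \ref{main} and its corollaries are proved in Section 5, Theorem \ref{steklov} in Section 6, and Theorems \ref{forms} and \ref{nonrev} in Section 7.

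\section{Preliminaries}

In Sections 2--5 the graph $G$ is fixed and $\Omega\subseteq V$ is finite. Functions on subsets of $V$ are extended by zero. We write $\langle f,g\rangle=\sum_xf(x)g(x)m(x)$, $\|f\|^2=\langle f,f\rangle$ and $f^\pm=\max\{\pm f,0\}$. We abbreviate $\lambda_j(A)=\lambda_j^D(A)$, put $\lambda_j(A)=+\infty$ for $j>|A|$, and set
\[
 N(A,t):=|\{j:\lambda_j(A)\le t\}|.
\]
By \cite[Theorem 1.1]{HMW}, applied to the components of $A$, every finite set $A$ satisfies
\begin{equation}\label{mazya}
 \tfrac14\alpha_D(A)\le\lambda_1(A)\le\alpha_D(A).
\end{equation}
If $\sum_{y\sim x}w(x,y)\le m(x)$ on $A$, we also have Cheeger's inequality \cite{Dodziuk}
\begin{equation}\label{classical}
 h(A)^2\le2\lambda_1(A).
\end{equation}

Let $P_T$ be the orthogonal projection of $l^2(\Omega)$ onto the span of the Dirichlet eigenfunctions of $\Omega$ with eigenvalue at most $T$. Then
\begin{equation}\label{tail}
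 \|f-P_Tf\|^2\le\E(f)/T,\qquad f\in l^2(\Omega).
\end{equation}
We often use that a $1$-Lipschitz function of $f$ has energy at most $\E(f)$, and that $\E(\min\{f,g\})\le\E(f)+\E(g)$.

For $t>0$, a \emph{$t$-subsolution} is a finitely supported function $f\ge0$ with $\LL f\le tf$ on $V$. The $t$-subsolutions form a convex cone, and each satisfies $\E(f)=\langle\LL f,f\rangle\le t\|f\|^2$.

\begin{lemma}\label{sub}
Let $t>0$.
\begin{enumerate}
 \item If $\{u>0\}$ is finite and $\LL u\le tu$ on this set, then $u^+$ is a $t$-subsolution.
 \item A finite set $A$ supports a non-zero $t$-subsolution if and only if $\lambda_1(A)\le t$.
 \item If $\eta$ is a $t$-subsolution, then for every $f$,
 \[
  \E(\eta f)\le\sum_{\{x,y\}\in E}w(x,y)\eta(x)\eta(y)(f(x)-f(y))^2+t\|\eta f\|^2.
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\LL u^+\le\LL u$ on $\{u>0\}$ and $\LL u^+\le0$ elsewhere, which gives (1). For (2), use the Rayleigh quotient in one direction, and apply (1) to a non-negative first eigenfunction in the other. For (3), multiply the identity
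\[
 (\eta_xf_x-\eta_yf_y)^2=\eta_x\eta_y(f_x-f_y)^2+(\eta_x-\eta_y)(\eta_xf_x^2-\eta_yf_y^2)
\]
by $w(x,y)$ and sum over the edges. The last terms add up to $\langle\LL\eta,\eta f^2\rangle\le t\|\eta f\|^2$.
\end{proof}

We work with counting versions of $\Theta_k$ and $\Xi_k$.

\begin{definition}
A sequence $W_1,\dots,W_n$ of subsets of $\Omega$ is \emph{$t$-separated} if $\lambda_1(W_j\setminus W_i)\le t$ for all $i<j$. A \emph{$t$-labeling} assigns a label to each subset of $\Omega$ so that $\lambda_1(W\setminus W')>t$ whenever $W$ and $W'$ have the same label. Set
\begin{align*}
 H_-(\Omega,t)&:=\log_2(\text{largest length of a $t$-separated sequence}),\\
 H_+(\Omega,t)&:=\log_2(\text{least number of labels in a $t$-labeling}).
\end{align*}
\end{definition}

Both functions are non-decreasing in $t$, and $0\le H_-\le H_+\le|\Omega|$.

\begin{lemma}\label{basic}
Let $t>0$.
\begin{enumerate}
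 \item If $A_1,\dots,A_n\subseteq\Omega$ are disjoint, then $\sum_iN(A_i,t)\le N(\Omega,2t)$.
 \item If $\lambda_2(A)\le t$, then $A$ contains two disjoint sets with $\lambda_1\le t$.
 \item If $Z_1,\dots,Z_r,\Omega'\subseteq\Omega$ are disjoint and $\lambda_1(Z_i)\le t$ for all $i$, then
 \[
  r+N(\Omega',t)\le N(\Omega,2t),\qquad r+H_-(\Omega',t)\le H_-(\Omega,t).
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An edge meets at most two of the sets. So $\E(\sum f_i)\le2\sum\E(f_i)$ for $f_i\in l^2(A_i)$, and the min-max principle applies.

(2) Take orthogonal eigenfunctions $u_1\ge0$ and $u_2$ for $\lambda_1(A)$ and $\lambda_2(A)$. If $u_2$ changes sign, use the supports of the $t$-subsolutions $u_2^\pm$. Otherwise $u_1$ and $u_2$ have disjoint supports.

(3) The first inequality follows from (1). If $W_1,\dots,W_n\subseteq\Omega'$ is $t$-separated, so is $W_1,\dots,W_n,W_1\cup Z_1,\dots,W_n\cup Z_1$. Repeat this with $Z_2,\dots,Z_r$.
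\end{proof}

We need two classical results. The Rogers--Shephard inequality \cite{RS} says that a compact convex set $D\subseteq\R^n$ satisfies
\begin{equation}\label{RSineq}
 \vol(D-D)\le\tbinom{2n}{n}\vol D\le4^n\vol D.
\end{equation}
The Gaussian concentration inequality \cite{Ledoux} says that a $1$-Lipschitz function $\Phi$ of a standard Gaussian vector satisfies
\begin{equation}\label{gauss}
 \mathbb P(\Phi\ge\mathbb E\Phi+s)\le e^{-s^2/2},\qquad s\ge0.
\end{equation}

\section{Estimates with a Loss in the Index}

We begin with a geometric lemma. Let $\BB$ be the closed unit ball of $\R^n$.

\begin{lemma}\label{pierce}
For every $n\ge1$ there is a set $Y\subseteq\BB$ with $|Y|\le2^{12n}$ that meets the interior of every compact convex $D\subseteq\BB$ with $\vol D\ge5^{-n}\vol\BB$.
\end{lemma}
\begin{proof}
Fix a $(20^{-n}/8)$-net $Y_0$ of $\BB$ with $|Y_0|\le(1+16\cdot20^n)^n\le e^{6n^2}$. We claim that every such $D$ contains a polytope of volume at least $40^{-n}\vol\BB$ spanned by at most $9^n$ points of $Y_0$.

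The function $z\mapsto\vol(D\cap(2z-D))$ vanishes outside $D$ and has integral $2^{-n}(\vol D)^2$. Hence $D\supseteq z+S$ for some $z$ and some compact convex $S=-S\subseteq\BB$ with $\vol S\ge10^{-n}\vol\BB$. A central slab of half-width $\rho$ meets $\BB$ in volume at most $n\rho\vol\BB$. Therefore $S\supseteq20^{-n}\BB$.

By the usual volume argument, $z+\frac12S$ is covered by at most $9^n$ translates $x+\frac18S$ with $x\in z+\frac12S$. Replace each centre $x$ by a point of $Y_0\cap(x+\frac18S)$, and let $Q$ be the convex hull of the new points. Then $Q\subseteq z+S$ and $z+\frac12S\subseteq Q+\frac14S$. Comparing support functions gives $z+\frac14S\subseteq Q$, and the claim follows.

There are at most $\exp(6n^29^n)$ polytopes as in the claim. Choose $7n^2360^n\le2^{12n}$ independent uniform points in $\BB$. They all miss the interior of a given one of these polytopes with probability at most $\exp(-7n^29^n)$. So with positive probability they meet every interior.
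\end{proof}

\begin{proposition}\label{upper}
For every $t>0$, we have $H_+(\Omega,t)\le12\,N(\Omega,4t)$.
\end{proposition}
\begin{proof}
Let $n=N(\Omega,4t)$. If $n=0$, one label suffices. Otherwise put $P=P_{4t}$, and identify its range $\mathcal H$ isometrically with $\R^n$, so that $\BB\subseteq\mathcal H$. For $W\subseteq\Omega$, let $\mathcal K_W$ be the set of all differences $f-g$, where $f$ and $g$ are $t$-subsolutions supported in $W$ and in $\Omega\setminus W$ respectively. This is a closed convex cone in $l^2(\Omega)$. Its dual cone is
\[
 \mathcal K_W^*:=\{y\in l^2(\Omega):\langle y,u\rangle\ge0\text{ for all }u\in\mathcal K_W\}.
\]
Every $u\in\mathcal K_W$ satisfies $\E(u)\le2t\|u\|^2$. So by \eqref{tail},
\begin{equation}\label{cone}
 \|u\|\le\sqrt2\,\|Pu\|,\qquad u\in\mathcal K_W.
\end{equation}

We show that $D_W:=\mathcal K_W^*\cap\BB$ has large volume in $\mathcal H$. Let $z\in\BB$, and let $\tilde z$ be the function equal to $|z|$ on $W$ and to $-|z|$ on $\Omega\setminus W$. Then
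\begin{equation}\label{sandwich}
 |\langle z,u\rangle|\le\langle\tilde z,u\rangle\le\sqrt2\,\|Pu\|,\qquad u\in\mathcal K_W.
\end{equation}
The compact convex set $\sqrt2\,\BB-\tilde z$ meets $\mathcal K_W^*$. Indeed, otherwise strict separation would give $u\in\mathcal K_W^{**}=\mathcal K_W$ with $\sqrt2\|Pu\|-\langle\tilde z,u\rangle<0$. So there is $v\in\sqrt2\,\BB$ with $\langle v,u\rangle\ge\langle\tilde z,u\rangle$ for all $u\in\mathcal K_W$. By \eqref{sandwich}, both $v+z$ and $v-z$ belong to $\mathcal K_W^*\cap\mathcal H$. Their norms are at most $1+\sqrt2<\frac52$, and their difference is $2z$. Hence $D_W-D_W\supseteq\frac45\BB$, and \eqref{RSineq} gives
\[
 \vol D_W\ge5^{-n}\vol\BB.
\]

Take $Y$ from Lemma \ref{pierce}, and label $W$ by a point of $Y$ in the interior of $D_W$. Suppose that $W$ and $W'$ have the same label $y$ and that $\lambda_1(W\setminus W')\le t$. Let $f\neq0$ be a $t$-subsolution supported in $W\setminus W'$. Then $f\in\mathcal K_W$ and $-f\in\mathcal K_{W'}$, and $Pf\ne0$ by \eqref{cone}. Since $y$ is interior to both $D_W$ and $D_{W'}$, the number $\langle y,Pf\rangle$ is both positive and negative. This contradiction shows that we have a $t$-labeling.
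\end{proof}

\begin{proposition}\label{lower}
There is a universal constant $b\ge12$ such that $N(\Omega,t)\le b\,H_-(\Omega,bt)$ for every $t>0$.
\end{proposition}
\begin{proof}
Let $a:=\mathbb E\min\{\gamma_1^+,\gamma_2^-\}\in(0,1)$, where $\gamma_1,\gamma_2,\dots$ are independent standard Gaussian variables. Put $b:=32/a^2$. We may assume that $n:=N(\Omega,t)\ge1$. Let $u_1,\dots,u_n$ be the first $n$ orthonormal eigenfunctions. Let $g=\sum_{i\le n}\gamma_iu_i$, let $g'$ be an independent copy of $g$, and set
\[
 \psi(g,g'):=\min\{g^+,(g')^-\}.
\]
At each vertex, $\mathbb E\psi=a(\sum_iu_i^2)^{1/2}$. So $\mathbb E\|\psi\|\ge\|\mathbb E\psi\|=a\sqrt n$. Also $\mathbb E\|g\|\le\sqrt n$. Both $\|\psi\|$ and $\|g\|$ are $1$-Lipschitz functions of the Gaussian coefficients. By \eqref{gauss}, each of the events
\[
 \|\psi(g,g')\|\le\tfrac a2\sqrt n,\qquad\|g\|\ge2\sqrt n
\]
has probability at most $e^{-a^2n/8}$.

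Let $q$ be a positive integer with $q<e^{a^2n/16}$. By a union bound over at most $q^2$ events, there are $g_1,\dots,g_q$ in the span of $u_1,\dots,u_n$ with $\|g_j\|<2\sqrt n$ for all $j$ and $\|\psi(g_j,g_i)\|>\frac a2\sqrt n$ for all $i<j$. Put $W_j=\{g_j>0\}$. The function $\psi(g_j,g_i)$ is supported in $W_j\setminus W_i$, and its energy is at most $\E(g_i)+\E(g_j)\le8nt$. So $W_1,\dots,W_q$ is $bt$-separated.

Let $M$ be the largest length of a $bt$-separated sequence. We have shown that $M+1\ge e^{a^2n/16}$. The sequence $\varnothing,\Omega$ shows that $M\ge2$, so $M^2\ge M+1$. Hence $\log_2M\ge a^2n/32=n/b$.
\end{proof}

\section{Clusters}

The first lemma says that if the counting function grows slowly, then some subset has a small first eigenvalue and only boundedly many low eigenvalues.

\begin{lemma}\label{growth}
Let $b\ge1$, $q=2^{12}b^3$ and $T\ge2t>0$. Suppose that $n:=N(\Omega,t)\ge1$ and $N(\Omega,2T)\le bn$. Then there is $A\subseteq\Omega$ with
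\[
 \lambda_1(A)\le qt\qquad\text{and}\qquad N(A,T)\le q.
\]
\end{lemma}
\begin{proof}
Let $F=(u_1,\dots,u_n):V\to\R^n$ consist of the first $n$ orthonormal eigenfunctions, so that $\E(F)\le nt$. Put $\xi_x=F(x)/|F(x)|$, with $\xi_x=0$ where $F(x)=0$. Put also $\tau_x=m(x)|F(x)|^2$ and $s_{xy}=\xi_x\cdot\xi_y$. Orthonormality gives
\begin{equation}\label{iso}
 \sum_x\tau_x=n,\qquad\sum_x\tau_x(\xi_x\cdot v)^2=|v|^2\quad\text{for all }v\in\R^n.
\end{equation}

Consider the matrix-valued function $\Psi(x)=F(x)\otimes\xi_x$. It has $\|\Psi\|^2=n$. Since $1-s^2\le2(1-s)$,
\begin{align*}
 |\Psi(x)-\Psi(y)|^2&=(|F(x)|-|F(y)|)^2+2|F(x)||F(y)|(1-s_{xy}^2)\\
 &\le2|F(x)-F(y)|^2.
\end{align*}
So $\E(\Psi)\le2nt$. Let $P=P_{2T}$, and define $\mathcal Gf=\sum_{i,j}\langle f,\Psi_{ij}\rangle\Psi_{ij}$. By \eqref{tail}, $\operatorname{tr}(P\mathcal G)=\sum_{i,j}\|P\Psi_{ij}\|^2\ge n/2$. As $P$ has rank at most $bn$, the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm gives
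\begin{equation}\label{fourth}
 \sum_{x,y}\tau_x\tau_ys_{xy}^4=\|\mathcal G\|_{HS}^2\ge\frac n{4b}.
\end{equation}

Let $\theta=(32b)^{-1/2}$, and define
\[
 f_x(y):=\big(|\xi_x\cdot F(y)|-\theta|F(y)|\big)^+,\qquad S_x:=\{f_x>0\}=\{y:|s_{xy}|>\theta\}.
\]
By \eqref{iso}, we have $\|f_x\|\le1$ and
\begin{equation}\label{overlap}
 \sum_{x:\,y\in S_x}\tau_x\le\theta^{-2}\qquad\text{for every }y.
\end{equation}
We estimate three averages over $x$.

First, by \eqref{iso}, the pairs with $|s_{xy}|\le2\theta$ contribute at most $4\theta^2n=n/(8b)$ to \eqref{fourth}. For the other pairs, $(|s_{xy}|-\theta)^2\ge s_{xy}^4/4$. Hence
\[
 \sum_x\tau_x\|f_x\|^2\ge\frac n{32b}=\theta^2n.
\]

Second, for an edge $\{y,z\}$ and $v=F(y)-F(z)$,
\[
 (f_x(y)-f_x(z))^2\le2(\xi_x\cdot v)^2+2\theta^2|v|^2\big(\one_{S_x}(y)+\one_{S_x}(z)\big).
\]
So \eqref{iso} and \eqref{overlap} give $\sum_x\tau_x\E(f_x)\le6\E(F)\le6nt$.

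Third, $\pi(S):=\|P\one_S\|_{HS}^2$, where $\one_S$ acts by multiplication, is a measure on $\Omega$ of total mass at most $bn$. By \eqref{tail}, a normalized eigenfunction $u$ of $S$ with eigenvalue at most $T$ has $\|Pu\|^2\ge\frac12$. Hence $N(S,T)\le2\pi(S)$, and \eqref{overlap} gives $\sum_x\tau_xN(S_x,T)\le2bn\theta^{-2}$.

Together these estimates yield
\[
 \sum_x\tau_x\left(\frac{\E(f_x)}{6t}+\frac{\theta^2N(S_x,T)}{2b}\right)\le2n\le\sum_x\tau_x\frac{2\|f_x\|^2}{\theta^2}.
\]
So for some $x$ with $\tau_x>0$, the bracket is at most $2\theta^{-2}\|f_x\|^2$. For this $x$ we have $f_x(x)>0$. Therefore $\lambda_1(S_x)\le12\theta^{-2}t\le qt$ and $N(S_x,T)\le4b\theta^{-4}=q$.
\end{proof}

From now on, $K:=10^6$.

\begin{definition}
For $t>0$, a finite set $A$ is a \emph{$t$-cluster} if $\lambda_1(A)\le t$ and $\lambda_2(A)>Kt$.
\end{definition}

In the rest of this section we fix $t>0$ and put $\mu:=Kt/10=10^5t$. By Lemma \ref{basic}(1), disjoint subsets $S,S'$ of a $t$-cluster satisfy
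\begin{equation}\label{nosplit}
 \lambda_1(S)\le5\mu\quad\Longrightarrow\quad\lambda_1(S')>5\mu.
\end{equation}
Different clusters may overlap heavily. The next lemma gives each cluster a profile, from which we shall obtain disjoint cores.

\begin{lemma}\label{profile}
For every $t$-cluster $A$ there is a function $\rho_A:V\to[0,1]$ that vanishes outside $A$ and satisfies
\[
 \LL\rho_A\le\mu\left(\rho_A-\tfrac12\right)\ \text{ on }\{\rho_A>0\},\qquad\lambda_1\left(\{\rho_A>\tfrac34\}\right)\le\mu.
\]
\end{lemma}
\begin{proof}
By \eqref{mazya}, there are a non-empty set $B\subseteq A$ and a function $\one_B\le p\le\one_A$ with $\E(p)\le4t\beta$, where $\beta=m(B)$. Let $\rho$ minimize
\[
 \mathcal J(\rho):=\E(\rho)+\mu\langle\rho,1-\rho\rangle
\]
over the compact set of functions with $0\le\rho\le\one_A$ and $\langle\rho,\one_B\rangle\ge\beta/2$. We show that the last constraint is not active.

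We first construct a competitor. The function $(p-\frac34)^+$ has Rayleigh quotient at most $64t$. The function $g=(\min\{p,\frac34-p\})^+$ is supported in $A\cap\{p<\frac34\}$, and $g\ge\frac14$ on $\{\frac14\le p\le\frac12\}$. So \eqref{nosplit} gives
\[
 m\left(\{\tfrac14\le p\le\tfrac12\}\right)\le16\|g\|^2\le\frac{16\,\E(p)}{5\mu}\le\frac{13t\beta}\mu.
\]
Comparing $\rho$ with $\min\{1,(4p-1)^+\}$, we obtain
\[
 \mathcal J(\rho)\le64t\beta+\tfrac{13}4t\beta\le68t\beta.
\]

It follows that
\begin{equation}\label{middle}
 m\left(\{\tfrac18\le\rho\le\tfrac78\}\right)\le\frac{64}7\cdot\frac{68t\beta}\mu\le\frac\beta{100}.
\end{equation}
The constraint implies $m(B\cap\{\rho\ge\frac18\})\ge\frac38\beta$, so $m(\{\rho>\frac78\})\ge\beta/3$. Using $(\rho-\frac34)^+$ as a test function, we find
\[
 \lambda_1\left(\{\rho>\tfrac34\}\right)\le192\cdot68\,t\le\mu.
\]

Now let $g'=\min\{p,(\frac14-\rho)^+\}$. It is supported in $A\cap\{\rho<\frac14\}$, and $\E(g')\le72t\beta$. Applying \eqref{nosplit} once more,
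\[
 m\left(B\cap\{\rho<\tfrac18\}\right)\le64\|g'\|^2\le\frac{64\cdot72\,t\beta}{5\mu}\le\frac\beta{100}.
\]
With \eqref{middle}, this gives $\langle\rho,\one_B\rangle\ge\frac78\cdot\frac{98}{100}\beta>\frac\beta2$.

So we may decrease $\rho$ slightly at any vertex $x$ with $\rho(x)>0$. Minimality gives $2\LL\rho(x)+\mu(1-2\rho(x))\le0$, and $\rho_A:=\rho$ has both properties.
\end{proof}

The following proposition is the key to keeping the exact index. Its constants do not depend on the number $r$ of removed sets.

\begin{proposition}\label{peel}
There are $r\ge0$ and disjoint sets $Z_1,\dots,Z_r\subseteq\Omega$ with $\lambda_1(Z_i)\le Kt$ such that $\Omega':=\Omega\setminus\bigcup_iZ_i$ contains no $t$-cluster and, for all $0<s\le t$,
\[
 N(\Omega,s)\le r+N(\Omega',64s),\qquad H_+(\Omega,s)\le r+H_+(\Omega',64s).
\]
\end{proposition}
\begin{proof}
Fix a profile $\rho_A$ for every $t$-cluster $A\subseteq\Omega$. Choose a maximal family $A_1,\dots,A_r$ of such clusters for which the sets $\{\rho_{A_i}>\frac12\}$ are disjoint. Put $Z_i=\{\rho_{A_i}>\frac34\}$, so that $\lambda_1(Z_i)\le\mu\le Kt$.

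\emph{Step 1: no cluster remains.} Suppose that $A\subseteq\Omega'$ is a $t$-cluster. It is none of the $A_i$, because $\varnothing\ne Z_i\subseteq A_i$. By maximality, there is $i$ such that $u:=\rho_A+\rho_{A_i}-1$ is positive somewhere. Where $u>0$, both profiles are positive, so $\LL u\le\mu u$ by Lemma \ref{profile}. Thus $u^+$ is a non-zero $\mu$-subsolution supported in $A\cap A_i$. Now $A\cap A_i$ and $Z_i$ are disjoint subsets of $A_i$ with $\lambda_1\le\mu$. This contradicts \eqref{nosplit}.

\emph{Step 2: a cut-off function.} By Lemma \ref{sub}(1), the functions $\eta_i:=(2\rho_{A_i}-1)^+$ are $\mu$-subsolutions. Their supports are disjoint, so $\eta:=\sum_i\eta_i$ is a $\mu$-subsolution with values in $[0,1]$. The function $\chi:=(1-2\eta)^+$ vanishes on every $Z_i$. We claim that if $0\neq f\in l^2(\Omega)$ satisfies
\begin{equation}\label{hyp}
 \E(f)\le s\|f\|^2\qquad\text{and}\qquad\E(\eta_if)\ge5\mu\|\eta_if\|^2\quad\text{for all }i,
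\end{equation}
then
\begin{equation}\label{concl}
 \chi f\ne0\qquad\text{and}\qquad\E(\chi f)\le64s\|\chi f\|^2.
\end{equation}

Apply Lemma \ref{sub}(3) to each $\eta_i$ and sum over $i$. Since $\sum_i\eta_i(x)\eta_i(y)\le1$, we get $4\mu\|\eta f\|^2\le\E(f)$. In particular $\|\eta f\|\le\frac14\|f\|$, and so
\[
 \|\chi f\|\ge\|f\|-2\|\eta f\|\ge\tfrac12\|f\|.
\]
Lemma \ref{sub}(3) for $\eta$ now gives $\E(\eta f)\le\frac54\E(f)$. At each vertex, $\chi f$ is the median of the three numbers $0$, $f$ and $f-2\eta f$. The median is $1$-Lipschitz for the maximum norm, hence
\[
 \E(\chi f)^{1/2}\le\E(f)^{1/2}+2\E(\eta f)^{1/2}\le4\E(f)^{1/2}.
\]
This proves \eqref{concl}.

\emph{Step 3: one linear constraint for each cluster.} Let $\phi_i$ be a first eigenfunction of $A_i$. In the range of $P_s$, impose the $r$ conditions $\langle\eta_if,\phi_i\rangle=0$. This leaves a subspace of dimension at least $N(\Omega,s)-r$. Its elements satisfy \eqref{hyp}, because $\eta_if$ is supported in $A_i$ and $\lambda_2(A_i)>10\mu$. By \eqref{concl}, multiplication by $\chi$ maps this subspace injectively into $l^2(\Omega')$, and the Rayleigh quotient is at most $64s$ on the image. This gives the first inequality.

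\emph{Step 4: one bit for each cluster.} Define the \emph{type} of $W\subseteq\Omega$ to be the set $\{i:\lambda_1(W\cap A_i)\le5\mu\}$. If $W$ and $W'$ have the same type, then
\begin{equation}\label{type}
 \lambda_1\big((W\setminus W')\cap A_i\big)>5\mu\qquad\text{for all }i.
\end{equation}
Indeed, if $i$ is not in the type, this follows from domain monotonicity. If $i$ is in the type, it follows from \eqref{nosplit} with $S=W'\cap A_i$.

Fix a $64s$-labeling for $\Omega'$ with the least number of labels. Label $W\subseteq\Omega$ by its type together with the label of $W\cap\Omega'$. Suppose that $W$ and $W'$ receive the same label and that $\lambda_1(W\setminus W')\le s$. By \eqref{type}, a first eigenfunction $f$ of $W\setminus W'$ satisfies \eqref{hyp}. Then \eqref{concl} gives $\lambda_1((W\cap\Omega')\setminus(W'\cap\Omega'))\le64s$, a contradiction. So we have an $s$-labeling for $\Omega$, and the second inequality follows.
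\end{proof}

\section{Higher-order Dirichlet Eigenvalues}

We combine Sections 3 and 4 to obtain the counting form of the main theorem.

\begin{theorem}\label{count}
There is a universal constant $C_0\ge1$ such that for every finite $\Omega\subseteq V$ and every $t>0$,
\[
 N(\Omega,t)\le H_-(\Omega,C_0t)\qquad\text{and}\qquad H_+(\Omega,t)\le N(\Omega,C_0t).
\]
\end{theorem}
\begin{proof}
Take $b$ from Proposition \ref{lower}, let $q=2^{12}b^3$, and fix an integer $J$ with $2^J>q$. These numbers are universal. Set
\[
 t'=64^Jt,\qquad t_j=4qK^jt'\quad(0\le j\le J),\qquad t''=4t_J.
\]
Starting from $\Omega_0=\Omega$, apply Proposition \ref{peel} to $\Omega_j$ at the level $t_j$, with $s=64^jt$, and call the remaining set $\Omega_{j+1}$. Do this for $j=0,\dots,J-1$. Let $\Omega'=\Omega_J$, and let $r$ be the total number of removed sets. These sets are disjoint from one another and from $\Omega'$, and each has $\lambda_1\le t_J$. Moreover,
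\begin{equation}\label{down}
 N(\Omega,t)\le r+N(\Omega',t'),\qquad H_+(\Omega,t)\le r+H_+(\Omega',t').
\end{equation}

The set $\Omega'$ contains no $t_j$-cluster for any $j<J$. So if $A\subseteq\Omega'$ and $\lambda_1(A)\le t_j$, then $\lambda_2(A)\le t_{j+1}$. By Lemma \ref{basic}(2), $A$ then contains two disjoint sets with $\lambda_1\le t_{j+1}$. Iterating this and using Lemma \ref{basic}(1), we see that
\[
 N(A,2t_J)\ge2^J>q\qquad\text{for every }A\subseteq\Omega'\text{ with }\lambda_1(A)\le t_0=4qt'.
\]
Thus the conclusion of Lemma \ref{growth} fails for $\Omega'$, with $4t'$ in place of $t$ and $T=2t_J$. It follows that
\begin{equation}\label{fast}
 b\,N(\Omega',4t')\le N(\Omega',t'').
\end{equation}

This growth absorbs the loss in Section 3. By \eqref{down}, Proposition \ref{upper}, \eqref{fast} and Lemma \ref{basic}(3),
\[
 H_+(\Omega,t)\le r+12N(\Omega',4t')\le r+N(\Omega',t'')\le N(\Omega,2t'').
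\]
By \eqref{down}, \eqref{fast}, Proposition \ref{lower} and Lemma \ref{basic}(3),
\[
 N(\Omega,t)\le r+b^{-1}N(\Omega',t'')\le r+H_-(\Omega',bt'')\le H_-(\Omega,bt'').
\]
The theorem follows with $C_0=bt''/t=16bq(64K)^J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $t>\lambda_k(\Omega)$, then $H_-(\Omega,C_0t)\ge k$ by Theorem \ref{count}. So there is a $C_0t$-separated sequence of length $2^k$, and \eqref{mazya} gives $\Theta_k\le4C_0t$. Hence $\Theta_k\le4C_0\lambda_k(\Omega)$.

If $0<t<\lambda_k(\Omega)/C_0$, then $H_+(\Omega,t)\le k-1$. So there is a $t$-labeling with at most $2^{k-1}$ labels, and \eqref{mazya} gives $\Xi_k\ge t$. Hence $\lambda_k(\Omega)\le C_0\Xi_k$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{comparison} and \ref{cheeger}]
Both follow from Theorem \ref{main}, since $\Theta_k(\Omega,\alpha)$ is monotone in $\alpha$. For the second, note that $\frac12h^2\le\lambda_1\le\alpha_D\le h$ by \eqref{classical}, \eqref{mazya} and the bound $\Capa_A(B)\le\E(\one_B)$.
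\end{proof}

\begin{example}
Let $G=\mathbb Z$ with unit weights and $\Omega=\{1,\dots,k\ell-1\}$, where $\ell\ge2$. The points $\ell,2\ell,\dots,(k-1)\ell$ cut $\Omega$ into $k$ translates of $I=\{1,\dots,\ell-1\}$. The unions of these translates give $\Theta_k\le\alpha_D(I)$. Labeling a set by the cut points it contains gives $\Xi_k\ge\alpha_D(I)$. So $\Theta_k=\Xi_k=\alpha_D(I)$, in agreement with $\lambda_k(\Omega)=\lambda_1(I)$.
\end{example}

\begin{example}\label{cube}
Let $\Omega=V=\{-1,1\}^n$ be the hypercube with unit weights, and let $k=n+1$. Then $\lambda_k(\Omega)=2$. The logarithmic Sobolev inequality \cite{Gross} reads $\sum_xf(x)^2\log(2^nf(x)^2)\le\E(f)$ for $\|f\|=1$. With Jensen's inequality it gives
\[
 \alpha_D(A)\ge\lambda_1(A)\ge\log(2^n/|A|).
\]
One of any $k$ disjoint sets has at most $2^n/k$ elements, so $\Gamma_k\ge\log k$. This is a variant of the noisy hypercube example in \cite{LGT}. In contrast, $\Theta_k$ stays bounded as $n\to\infty$. Here the sets produced by Proposition \ref{lower} for $t=2$ are random half-spaces.
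\end{example}

\section{Higher-order Neumann and Steklov Eigenvalues}

For $z\in\delta\Omega$, the normal derivative $\frac{\partial f}{\partial n}(z)$ is $\LL f(z)$ computed in the graph $G_\Omega$. The Neumann problem is $\LL f=\lambda f$ on $\Omega$ with $\frac{\partial f}{\partial n}=0$ on $\delta\Omega$. The Steklov problem is $\LL f=0$ on $\Omega$ with $\frac{\partial f}{\partial n}=\sigma f$ on $\delta\Omega$. In both cases the trivial eigenvalue $0$ has index $0$.

\begin{proof}[Proof of Theorem \ref{steklov}]
For $X\in\{\Omega,\delta\Omega\}$ and $f\in\R^X$, set
\[
 \E^X(f):=\min\{\E_\Omega(u):u\in\R^{\overline\Omega},\ u|_X=f\}.
\]
The minimizer is harmonic in $G_\Omega$ outside $X$ and depends linearly on $f$. So $\E^X$ is a quadratic form. By Green's formula, its eigenvalues in $l^2(X,m)$ are the Neumann eigenvalues if $X=\Omega$, and the Steklov eigenvalues if $X=\delta\Omega$.

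The form $\E^X$ vanishes on constants and satisfies $\E^X(|f|)\le\E^X(f)$. Taking $f=\one_x-\one_y$ shows that $w^X(x,y):=-\E^X(\one_x,\one_y)\ge0$ for $x\ne y$. Hence $\E^X$ is the energy of the weighted graph on $X$ with weights $w^X$ and $m$. In this graph, $\Capa_A(B)$ equals $\Capa_\Omega(B,X\setminus A)$, so its isocapacitary function is $\alpha_X$. Apply Theorem \ref{main} to this graph, with index $k+1$.
\end{proof}

\begin{remark}
Label $A\subseteq\delta\Omega$ by whether $m(A)>m(\delta\Omega)/2$. Two sets with the same label satisfy $m(A\setminus B)\le m(\delta\Omega)/2$. Hence
\[
 \Xi_2(\delta\Omega,\alpha_{\delta\Omega})\ge\min_{B,B'}\frac{\Capa_\Omega(B,B')}{\min\{m(B),m(B')\}},
\]
where $B,B'\subseteq\delta\Omega$ are disjoint and non-empty. The right-hand side is the constant $\alpha_S(\Omega)$ of \cite{HMW}. So the lower bound for $\sigma_1$ proved there corresponds to this particular bit.
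\end{remark}

\section{Dirichlet Forms and Non-reversible Markov Chains}

Both remaining theorems are reduced to Theorem \ref{count} by means of the resolvent. Let $(X,m)$ be $\sigma$-finite. Let $R$ be a contraction of $L^2(X,m)$ such that $R$ and $R^*$ both preserve the set $\{f\in L^2:0\le f\le1\}$. Put
\[
 \mathcal Q(f):=\langle f-Rf,f\rangle,\qquad\gamma(A):=\inf_{0\ne f\in L^2(A)}\frac{\mathcal Q(f)}{\|f\|^2},
\]
and let $\nu_k$ be the $k$-th variational eigenvalue of $\mathcal Q$. Set $\varepsilon:=1/(128C_0)$.

\begin{lemma}\label{transfer}
Let $1\le k\le\dim L^2(X,m)$.
\begin{enumerate}
 \item If $\nu_k<\varepsilon$, there are sets $A_1,\dots,A_{2^k}$ with the following property. For all $i<j$ there is a set $S$ with $0<m(S)<\infty$ such that $u=R\one_S$ satisfies
 \[
  u\le\tfrac12\ \text{ a.e. outside }A_j\setminus A_i,\qquad m\left(\{u\ge\tfrac34\}\right)\ge\tfrac12m(S).
 \]
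 \item If $\nu_k\ge\frac12$, the measurable sets can be labeled by $k-1$ bits so that $\gamma(A\setminus B)\ge\varepsilon$ whenever $A$ and $B$ have the same label.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a finite family of disjoint sets of finite positive measure, called cells. We regard the cells as vertices with weights $m(U)$, and put
\[
 w(U,U')=\tfrac12\langle(R+R^*)\one_U,\one_{U'}\rangle.
\]
Join distinct cells by edges with these weights. Join each cell $U$ to one extra boundary vertex with weight $m(U)-\sum_{U'\in\mathcal P}w(U,U')\ge0$. Edges of weight zero are omitted. The energy of this graph on $l^2(\mathcal P)$ is the restriction of $\mathcal Q$ to the span of the functions $\one_U$. In particular, $\lambda_k(\mathcal P)\ge\nu_k$. The edge weights at $U$ add up to at most $m(U)$, so \eqref{classical} applies.

(1) Simple functions are dense and $\mathcal Q$ is bounded, so $\lambda_k(\mathcal P)<\varepsilon$ for some $\mathcal P$. Theorem \ref{count} gives unions of cells $W_1,\dots,W_{2^k}$ with $\lambda_1(W_j\setminus W_i)\le\frac1{128}$ for $i<j$. Put $A_j=\{R\one_{W_j}>\frac12\}$. By \eqref{classical}, there is a non-empty union of cells $S\subseteq W_j\setminus W_i$ with
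\[
 \int_S(1-R\one_S)\,dm=\mathcal Q(\one_S)\le\tfrac18m(S).
\]
Hence $u=R\one_S$ is at least $\frac34$ on half of $S$. Moreover $R\one_{W_j}\ge u$ and $R\one_{W_i}\le1-u$. So $\{u>\frac12\}\subseteq A_j\setminus A_i$ up to a null set.

(2) Call two sets $A,B$ adjacent if $\gamma(A\setminus B)<\varepsilon$ or $\gamma(B\setminus A)<\varepsilon$. We need a proper colouring of this graph with $2^{k-1}$ colours. By the de Bruijn--Erd\H os theorem \cite{dBE}, it suffices to colour each finite subgraph.

So fix finitely many sets. For each ordered pair of them with $\gamma(A\setminus B)<\varepsilon$, choose a simple function $f\in L^2(A\setminus B)$ with $\mathcal Q(f)<\varepsilon\|f\|^2$. Choose $\mathcal P$ so that all these functions lie in the span of the $\one_U$, and so that each cell is contained in, or disjoint from, each of the given sets. Since $C_0\varepsilon<\nu_k$, Theorem \ref{count} gives $H_+(\mathcal P,\varepsilon)\le k-1$. Take an $\varepsilon$-labeling for $\mathcal P$ with at most $2^{k-1}$ labels, and colour $A$ by the label of the set of cells contained in $A$. Adjacent sets receive different colours.
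\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
Let $\LL\ge0$ be the self-adjoint operator of $\E$. For $T>0$, the operator $R=T(T+\LL)^{-1}$ satisfies the assumptions above. By the spectral theorem, $\nu_k=\lambda_k/(T+\lambda_k)$ and $T\mathcal Q\le\E$. The latter gives $\alpha_D\ge T\gamma$.

If $\lambda_k>0$, take $T=\lambda_k$. Then Lemma \ref{transfer}(2) yields $\Xi_k\ge\varepsilon\lambda_k$.

Next take any $T>\lambda_k/\varepsilon$, and apply Lemma \ref{transfer}(1). The function $u=R\one_S$ satisfies $\E(u)=T\langle\one_S-u,u\rangle\le Tm(S)$. The function $\min\{1,(4u-2)^+\}$ equals $1$ on $\{u\ge\frac34\}$, vanishes outside $A_j\setminus A_i$, and has energy at most $16Tm(S)$. So $\alpha_D(A_j\setminus A_i)\le32T$. Hence $\Theta_k\le32\lambda_k/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonrev}]
Again let $R=T(T+\LL)^{-1}$. It is a Markov operator preserving $m$, so it satisfies the assumptions above. We have $f-Rf=T^{-1}R\LL f=T^{-1}\LL Rf$.

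Let $\varnothing\ne B\subseteq A$, let $p$ be the potential defining $\Capa_A(B)$, and let $p^*$ be the corresponding potential of the adjoint chain. Each of $\LL p$ and $\LL^*p^*$ is non-negative on $B$, zero on $A\setminus B$, non-positive outside $A$, and has integral zero. Both have integral $\Capa_A(B)$ over $B$, because $\langle\LL^*p^*,p\rangle=\langle p^*,\LL p\rangle$. Since $0\le R^*p\le1$, we get
\[
 T\mathcal Q(p)=\langle\LL p,R^*p\rangle\le\Capa_A(B),
\]
and hence $\alpha_D\ge T\gamma$. Moreover, if $u\ge\frac34$ on $B$ and $u\le\frac12$ outside $A$, then
\begin{equation}\label{crossing}
 \tfrac14\Capa_A(B)\le\langle u,\LL^*p^*\rangle=\langle\LL u,p^*\rangle\le\langle(\LL u)^+,1\rangle.
\end{equation}

If $\mathcal Q(f)<\frac12\|f\|^2$, then $\|Rf\|>\frac12\|f\|$, and so
\[
 \|\LL Rf\|=T\|f-Rf\|\le2T\|f\|<4T\|Rf\|.
\]
Since $R$ is injective, $\nu_k<\frac12$ implies $s_k<4T$. If $s_k>0$, take $T=s_k/4$. Then $\nu_k\ge\frac12$, and Lemma \ref{transfer}(2) gives $\Xi_k\ge\varepsilon s_k/4$.

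For the other bound, $T\mathcal Q(f)\le\|\LL f\|\,\|f\|$ shows that $\nu_k\le s_k/T$. Take any $T>s_k/\varepsilon$, and apply Lemma \ref{transfer}(1). The function $u=R\one_S$ satisfies $\LL u=T(\one_S-u)\le T\one_S$. Now \eqref{crossing}, with $A=A_j\setminus A_i$ and $B=\{u\ge\frac34\}$, gives $\alpha_D(A_j\setminus A_i)\le8T$. Hence $\Theta_k\le8s_k/\varepsilon$.
\end{proof}

\end{document}
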